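# A determinant that disproves the Minimal Resolution Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We give a short proof, over any field, of the theorem of Eisenbud, Popescu, Schreyer and Walter on the failure of the Minimal Resolution Conjecture for general points in $\mathbb P^r$. The relevant Tor group has a simple presentation in terms of the points and their Gale transform, and a single determinant maps it onto a symmetric power. The proof uses only the Koszul complex and linear algebra, and it applies to every set in linearly general position.*

## 1 Introduction

Let $\Gamma\subset\mathbb P^r$ be a set of $\gamma$ points over a field $k$, with homogeneous coordinate ring $R=S/I_\Gamma$ and graded Betti numbers
$$\beta_{i,j}=\dim_k\operatorname{Tor}^S_i(R,k)_j .$$
The Hilbert function of $R$ determines the alternating sums $\sum_i(-1)^i\beta_{i,j}$. The Minimal Resolution Conjecture of Lorenzini [1993] predicts that for general $\Gamma$ the Betti numbers are as small as these sums allow, so that $\beta_{i,j}$ and $\beta_{i+1,j}$ are never both nonzero.

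The prediction is correct for $r\le4$ and, by Hirschowitz and Simpson [1996], for $\gamma\gg r$. Computations of Schreyer, Boij, and Beck and Kreuzer pointed to exceptions, the smallest being 11 points in $\mathbb P^6$. Eisenbud and Popescu [1999], who recount this history, proved that there is an exception in every $\mathbb P^r$ with $r\ge6$, $r\ne9$. Our purpose is to give an elementary proof of the following extension of their result.

**Theorem 1.1** (Eisenbud–Popescu–Schreyer–Walter [2002]). *Suppose that $r\ge6$, $r\neq9$, and*
$$r+2+\sqrt{r+2}\ \le\ \gamma\ \le\ r+\frac{3+\sqrt{8r+1}}2,$$
*or that $(r,\gamma)$ is $(8,13)$ or $(15,21)$. Then a general set of $\gamma$ points in $\mathbb P^r$ does not satisfy the Minimal Resolution Conjecture.*

As in their paper, which we cite as [EPSW], the theorem follows by arithmetic from a bound on one Betti number.

**Theorem 1.2.** *Let $r=\binom{s+1}2+\delta$ with $s\ge2$ and $\delta\ge0$. If $\Gamma\subset\mathbb P^r$ consists of $\gamma=r+s+2$ points in linearly general position, then*
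$$\beta_{r-s,\,r-s+2}\ \ge\ \binom{s+\delta}{s}.$$

In [EPSW] this bound is reached in three steps.

I. The Gale transform of $\Gamma$ provides a bilinear pairing. From it one builds a linear complex that maps to the minimal free resolution of the canonical module of $R$.

II. The Bernstein–Gel'fand–Gel'fand correspondence identifies a quotient of this complex that embeds in the resolution.

III. The last term survives in the quotient because certain $s\times s$ minors span a symmetric power. This uses Kreuzer's theorem [1994] that the pairing is 1-generic. It then follows Green [1999] in using a general projection and the exactness of the Eagon–Northcott complex.

We keep the Gale transform and the pairing, whose role was discovered by Eisenbud and Popescu, and we keep from [EPSW] the idea of looking at the minors. Two observations make the remaining apparatus unnecessary. First, the minors define a map directly on the Tor group, because a determinant with two proportional columns vanishes. This replaces the complexes, the canonical module and the correspondence in I and II. Second, when the minors are evaluated on the points of $\Gamma$ themselves they become squarefree monomials, and a short induction shows that these span. This replaces all of III.

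Section 2 presents the Tor group, Section 3 constructs the determinant and proves Theorem 1.2, and Section 4 deduces Theorem 1.1.

**Notation:** The field $k$ is arbitrary. Put $E=k^{r+1}$, $V=E^*$ and $S=\operatorname{Sym}V$, and represent the points of $\Gamma$ by vectors $p_1,\dots,p_\gamma\in E$. *Linearly general position* means that any $r+1$ of them form a basis. A *relation* is a vector $a\in k^\gamma$ with $\sum a_ip_i=0$. The standard basis of $k^\gamma$ is $e_1,\dots,e_\gamma$. In Sections 2 and 3 we assume the hypotheses of Theorem 1.2; in particular $s<r$.

## 2 Koszul homology and the Gale transform

Evaluation at $p_1,\dots,p_\gamma$ embeds each $R_m$ in $k^\gamma$, and
$$R_0=k,\qquad R_1=V,\qquad R_m=k^\gamma\quad(m\ge2).$$
The last equality is classical. Given $i$, divide the other $r+s+1\le2r$ points into two sets of at most $r$. Choose linear forms $\ell,\ell'$ vanishing on the respective sets but not at $p_i$. Then $\ell^{m-1}\ell'$ evaluates to a nonzero multiple of $e_i$.

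Let $Q=k^\gamma/V$, a space of dimension $s+1$, and let $q_i\in Q$ be the class of $e_i$. The vectors $q_i$ form the *Gale transform* of $\Gamma$. A functional $e_i\mapsto a_i$ vanishes on $V$ exactly when $\sum a_ip_i=0$. Thus
$$\text{the relations are the vectors }\bigl(w(q_1),\dots,w(q_\gamma)\bigr)\text{ with } w\in Q^*.\tag{1}$$

The next proposition is a standard kind of Koszul computation. Green [1999, proof of Theorem 6] works with a dual form of a), and b) is the count used in [EPSW].

**Proposition 2.1.** *a) Let $N\subset Q\otimes\wedge^sE$ be spanned by the elements $q_i\otimes(p_i\wedge\eta)$ with $1\le i\le\gamma$ and $\eta\in\wedge^{s-1}E$. Then*
$$\operatorname{Tor}^S_{r-s}(R,k)_{r-s+2}\ \cong\ (Q\otimes\wedge^sE)/N .$$

*b) We have*
$$\beta_{r-s,\,r-s+2}-\beta_{r-s+1,\,r-s+2}=\frac{r+2-s^2}{r+2-s}\binom rs .$$

*Proof.* We compute Tor from the Koszul complex $R\otimes\wedge^\bullet V$. On values at $p_i$, its differential is contraction with $p_i$. A choice of volume form identifies $\wedge^jV$ with $\wedge^{r+1-j}E$ and turns contraction into exterior multiplication. Accordingly, set
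$$C^j=k^\gamma\otimes\wedge^jE,\qquad d(e_i\otimes\omega)=e_i\otimes(p_i\wedge\omega).$$
The complex $C^\bullet$ is exact because each $p_i$ is nonzero. The part of the Koszul complex of degree $r-s+2$ is its subcomplex
$$0\to R_0\otimes\wedge^{s-1}E\to V\otimes\wedge^sE\to C^{s+1}\to C^{s+2}\to\cdots.\tag{2}$$
Here $\operatorname{Tor}_{r-s+1}$ is computed at $V\otimes\wedge^sE$, and $\operatorname{Tor}_{r-s}$ at $C^{s+1}$.

a) By the exactness of $C^\bullet$, the homology of (2) at $C^{s+1}$ is
$$\frac{dC^s}{d(V\otimes\wedge^sE)}\ \cong\ \frac{C^s}{V\otimes\wedge^sE+dC^{s-1}}\ =\ \frac{Q\otimes\wedge^sE}{N}.$$

b) The complex (2) is exact from $C^{s+2}$ on. It is also exact at its first term, since its first map is the same as in the Koszul complex of $S$. As $p_i\wedge(\wedge^sE)\cong\wedge^s(E/kp_i)$, the space $dC^s$ has dimension $\gamma\binom rs$. The difference of the two Betti numbers is therefore
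$$\gamma\binom rs-(r+1)\binom{r+1}s+\binom{r+1}{s-1}=\left(\gamma-\frac{(r+1)(r+2)}{r+2-s}\right)\binom rs .$$
Substituting $\gamma=r+2+s$ gives the formula. ∎

## 3 The determinant

To bound the Tor group from below we need a map on $Q\otimes\wedge^sE$ that vanishes on $N$. A determinant will do, once we have a linear map taking each $p_i$ to a multiple $t_iq_i$ of $q_i$. We treat the multipliers $t_i$ as unknowns and impose the equations that they must satisfy.

Let $T$ be the vector space generated by symbols $t_1,\dots,t_\gamma$, subject to
$$\sum_i a_ia'_i\,t_i=0\qquad\text{for all relations } a,a'.\tag{3}$$
(Its dual is the space called $U$ in [EPSW].) The left side is symmetric and bilinear in $a,a'$, and the relations form a space of dimension $s+1$. Hence
$$\dim T\ \ge\ \gamma-\binom{s+2}2\ =\ \delta+1.\tag{4}$$

There is a linear map
$$\pi:E\to T\otimes Q,\qquad \pi(p_i)=t_i\otimes q_i .$$
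Indeed, the $p_i$ span $E$, so we need only check that $\sum a_it_i\otimes q_i=0$ for each relation $a$. Applying any $w\in Q^*$ to this sum gives $\sum a_iw(q_i)t_i$, which is zero by (1) and (3).

Fix a basis of $Q$. Elements of $Q$ and of $T\otimes Q$ then become columns of length $s+1$ over the polynomial ring $\operatorname{Sym}T$, with entries of degree $0$ and $1$ respectively. Define
$$\Phi:Q\otimes\wedge^sE\to\operatorname{Sym}^sT,\qquad \Phi(q\otimes v_1\wedge\dots\wedge v_s)=\det\bigl(q,\pi(v_1),\dots,\pi(v_s)\bigr).$$

**Theorem 3.1.** *The map $\Phi$ induces a surjection*
$$\operatorname{Tor}^S_{r-s}(R,k)_{r-s+2}\longrightarrow\operatorname{Sym}^sT .$$

*Proof.* On a generator $q_i\otimes(p_i\wedge v_2\wedge\dots\wedge v_s)$ of $N$, the first two columns of the determinant are $q_i$ and $t_iq_i$. So $\Phi(N)=0$, and Proposition 2.1 a) gives the induced map.

For distinct indices $i_1,\dots,i_s$ we have
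$$\Phi(q\otimes p_{i_1}\wedge\dots\wedge p_{i_s})=\det(q,q_{i_1},\dots,q_{i_s})\;t_{i_1}\cdots t_{i_s}.$$
By part a) of the following lemma, we can choose $q$ so that the scalar determinant is nonzero. Thus the image contains every $t_{i_1}\cdots t_{i_s}$, and by part b) these products span. ∎

**Lemma 3.2.** *a) Any $s$ of the vectors $q_i$ are linearly independent.*

*b) For $0\le m\le s$, the products $t_J=\prod_{j\in J}t_j$ with $J\subset\{1,\dots,\gamma\}$ and $|J|=m$ span $\operatorname{Sym}^mT$.*

Part a) is a basic property of the Gale transform. Part b) is an instance of a result of Tohăneanu [2010] on products of linear forms. Here both come from the same relation.

*Proof.* Let $|J|\le s$ and $i\in J$. The $p_j$ with $j\notin J$ span $E$. Writing $p_i$ in terms of them gives a relation $a$ with $a_i=1$ and $a_j=0$ for $j\in J\setminus\{i\}$.

By (1), some functional on $Q$ is $1$ at $q_i$ and $0$ at the other $q_j$ with $j\in J$. This proves a).

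Taking $a'=a$ in (3) gives
$$t_i=-\sum_{j\notin J}a_j^2\,t_j .$$
Since $i\in J$ was arbitrary, the $t_j$ with $j\notin J$ span $T$. Thus $t_J\cdot T$ is spanned by the products $t_{J\cup\{j\}}$ with $j\notin J$, and b) follows by induction on $m$. ∎

*Proof of Theorem 1.2.* By Theorem 3.1 and (4),
$$\beta_{r-s,\,r-s+2}\ \ge\ \dim\operatorname{Sym}^sT\ \ge\ \binom{s+\delta}s. \qquad ∎$$

## 4 The counterexamples

*Proof of Theorem 1.1.* Linearly general position is a dense open condition, so we may assume it. Put
$$s=\gamma-r-2,\qquad \delta=r-\binom{s+1}2,\qquad \chi=\frac{r+2-s^2}{r+2-s}\binom rs .$$
We claim that in every case of the theorem $s\ge3$, $\delta\ge0$, and
$$\binom{s+\delta}s>\max(\chi,0).\tag{5}$$

The inequalities on $\gamma$ say that $s\ge\sqrt{r+2}$ and $2s+1\le\sqrt{8r+1}$. The first gives $s\ge3$ and $\chi\le0$, and the second gives $\delta\ge0$. So (5) holds in this range. For the two remaining pairs the values are:

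| $(r,\gamma)$ | $s$ | $\delta$ | $\chi$ | $\binom{s+\delta}{s}$ |
|---|---|---|---|---|
| $(8,13)$ | $3$ | $2$ | $8$ | $10$ |
| $(15,21)$ | $4$ | $5$ | $105$ | $126$ |

This proves the claim. Theorem 1.2 and Proposition 2.1 b) now give
$$\beta_{r-s,\,r-s+2}\ge\binom{s+\delta}s>0,\qquad \beta_{r-s+1,\,r-s+2}\ge\binom{s+\delta}s-\chi>0 .$$
Two consecutive Betti numbers of degree $r-s+2$ are nonzero, so the conjecture fails. ∎

**Example 4.1.** For 11 general points in $\mathbb P^6$ we have $s=3$, $\delta=0$ and $\chi=-4$. The conjecture predicts $(\beta_{3,5},\beta_{4,5})=(0,4)$. The bounds above are $(1,5)$, which are the computed values reported by Eisenbud and Popescu [1999]. In this case $T$ is one-dimensional, so $\pi$ is an ordinary linear map $k^7\to k^4$. It is the projection of the points onto their Gale transform that was pointed out by Walter (see the introduction of the same paper). The unexpected syzygy is detected by the scalar $4\times4$ determinant $\det(q,\pi v_1,\pi v_2,\pi v_3)$.
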